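# A short proof of the blow-up theorem for the fractional Adams–Moser–Trudinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maalaoui, Martinazzi and Schikorra described the blow-up of bounded-energy solutions of $(-\Delta)^{n/2}u=\lambda ue^{\frac n2u^2}$ in a bounded domain of $\mathbb R^n$. We give a short proof of their theorem that works in every dimension. A pointwise inequality for the nonlinearity and a linear energy estimate show that the rescaled solutions are uniformly Hölder continuous on all of $\mathbb R^n$. This single bound replaces the Lorentz-space, Orlicz-space and bilinear commutator estimates of the earlier proof.

## 1. Introduction

Let $n\ge1$ and $a=n/2$, and let $L=(-\Delta)^{n/2}$ be the Fourier multiplier $|\xi|^n$. For an open set $D$, let $X(D)$ be the space of real functions in $H^a(\mathbb R^n)$ that vanish a.e. outside $D$. If $\Omega$ is bounded, then
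$$\|u\|_X=\|(-\Delta)^{n/4}u\|_{L^2(\mathbb R^n)}$$
is equivalent to the $H^a$ norm on $X(\Omega)$. We say that $u\in X(\Omega)$ *solves $Lu=f$ in $\Omega$* if $f\in L^2(\Omega)$ and $\langle Lu,\varphi\rangle=\int f\varphi$ for all $\varphi\in X(\Omega)$. Put
$$\Lambda_1=(n-1)!\,|S^n|,\qquad A=2^n(n-1)!.$$

**Theorem** ([MMS, Theorem 1.5]). *Let $\Omega\subset\mathbb R^n$ be a smoothly bounded domain, and let $u_k\in X(\Omega)$ solve*
$$Lu_k=\lambda_ku_ke^{\frac n2u_k^2}\quad\text{in }\Omega,$$
*where $0<\lambda_k\le\bar\lambda$, $\lambda_k\to\lambda_\infty$ and $\Lambda:=\limsup_k\|u_k\|_X^2<\infty$. Set $m_k=\sup|u_k|$. Replacing $u_k$ by $-u_k$ if necessary, choose $x_k\in\Omega$ with $u_k(x_k)=m_k$. Then, along a subsequence, one of the following holds.*

*(i) $m_k$ has a finite limit, and $u_k\to u_\infty$ in $C^{\frac{n-1}2}(\bar\Omega)$ and in $C^\ell_{\rm loc}(\Omega)$ for every $\ell$. The limit lies in $X(\Omega)$ and solves $Lu_\infty=\lambda_\infty u_\infty e^{\frac n2u_\infty^2}$ in $\Omega$.*

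*(ii) $m_k\to\infty$ and $\Lambda\ge\Lambda_1$. Moreover, if*
$$\lambda_km_k^2e^{\frac n2m_k^2}r_k^n=A,\qquad \eta_k(x)=m_k\big(u_k(x_k+r_kx)-m_k\big),$$
*then $\eta_k+\log2\to\log\frac2{1+|x|^2}$ in $C^\ell_{\rm loc}(\mathbb R^n)$ for every $\ell$.*

The solutions may change sign. They are continuous by Lemma 1 below, so the points $x_k$ exist.

### Previous proofs

In even dimension the result goes back to Adimurthi–Struwe [AS] and Druet [D] for $n=2$, Robert–Struwe [RS] for $n=4$, and Martinazzi [M] in general. In odd dimension, where $L$ is nonlocal, the only proof I know is that of [MMS]. It has four main parts:

1. Two preliminary blow-up arguments.
2. The estimate $\int_{B_\rho}|u_k(-\Delta)^{s/2}u_k|\le C\rho^{n-s}$, proved using Lorentz spaces, $L\log^{1/2}L$, bilinear commutator estimates and sharp boundary decay.
3. A separate bound for the tails of $\eta_k$.
4. Hyder's structure theorem [H] for all finite-volume solutions of the limit equation.

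Later related work uses the same tools: Lorentz–Zygmund estimates in [DM], and the commutator estimates of [MMS] in [MM].

### What is new

We prove directly that
$$|\eta_k(x)-\eta_k(y)|\le C|x-y|^{1/4}\qquad\text{for all }x,y\in\mathbb R^n. \tag{1}$$
The new observation is the pointwise inequality (8). It bounds the rescaled nonlinearity in $L^p$ on the *whole* rescaled domain, for an exponent $p>1$. The linear estimate from $L^p$ to the $C^{1/4}$ seminorm is scale invariant, so (1) follows.

The bound (1) keeps the boundary away, gives compactness, controls the nonlocal tails, and excludes a polynomial part in the limit. The resulting proof of (ii) needs only a Lipschitz boundary.

### Results used

We use textbook facts about Sobolev spaces and the Fourier transform, and the following two results. Nothing from [MMS] is used.

**Fact G** (Grubb [G, Theorem 4 with $t=0$]). *If $\Omega$ is smoothly bounded and $u\in X(\Omega)$ solves $Lu=f\in L^\infty(\Omega)$, then $u\in d^aC^s(\bar\Omega)\subset C^s(\bar\Omega)$ for all $0<s<a$. Here $d$ is smooth on $\bar\Omega$, positive in $\Omega$, and equal to the boundary distance near $\partial\Omega$.*

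This linear result is also used in [MMS]. We need it only for the convergence up to the boundary in (i).

**Fact X** (a special case of Xu's classification [X]). *Let $\eta$ be smooth, with $\eta\le\eta(0)=0$ and $e^{n\eta}\in L^1(\mathbb R^n)$, and suppose that*
$$\eta(x)=\kappa\int_{\mathbb R^n}\log\frac{|y|}{|x-y|}\,e^{n\eta(y)}\,dy,\qquad \kappa=\frac{2^{n+1}}{|S^n|}. \tag{2}$$
*Then $\eta(x)=-\log(1+|x|^2)$.*

This is weaker than the structure theorem used in [MMS]. For completeness, the appendix proves it for all $n\ge1$.

## 2. Two linear lemmas

Fix $p=\frac{4n}{4n-1}$, so that $n(1-\frac1p)=\frac14$.

**Lemma 1.** *Let $\Omega$ be a bounded Lipschitz domain. If $u\in X(\Omega)$ solves $Lu=f$ in $\Omega$, then*
$$\|u\|_{C^{1/4}(\mathbb R^n)}\le C(\Omega)\,\|f\|_{L^p(\Omega)}.$$

For smooth domains this follows from the classical theory of Vishik and Eskin (see [G]). We give a direct proof by Nirenberg's translation method, in the spirit of [S, BN], using a one-sided difference of order $\frac12$.

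*Proof.* Extend $f$ by zero. The Sobolev embedding $H^{a-1/4}\subset L^{4n}$ gives, by duality, $\|f\|_{H^{1/4-a}}\le C\|f\|_p$. Testing the equation with $u$ then gives $\|u\|_{H^a}\le C\|f\|_p$. Since $H^{a+1/4}\subset C^{1/4}$, it suffices to gain a quarter of a derivative.

*Localization.* Cover $\bar\Omega$ by finitely many balls, in each of which $\Omega$ coincides with a set $D$ that is either $\mathbb R^n$ or a rotated Lipschitz epigraph. For each such $D$ there is a basis of unit vectors $\nu$ with $D+t\nu\subset D$ for all $t>0$. By a partition of unity, it suffices to estimate $v=\chi u$, where $\chi$ is smooth and compactly supported in one of the balls.

We have $v\in X(D)$, and $\chi\varphi\in X(\Omega)$ whenever $\varphi\in X(D)$. Hence
$$\langle(1+L)v,\varphi\rangle=\langle g,\varphi\rangle\quad\text{for all }\varphi\in X(D),\qquad g:=\chi f+\chi u+[L,\chi]u. \tag{3}$$
The operator $[L,\chi]$ has order $n-1$, so it maps $H^a$ to $H^{1-a}$. Indeed, its kernel on the Fourier side is a multiple of $\hat\chi(\xi-\zeta)(|\xi|^n-|\zeta|^n)$, which is $O\big((1+|\xi-\zeta|)^{-N}(1+|\zeta|)^{n-1}\big)$ for every $N$. Therefore $\|g\|_{H^{1/4-a}}\le C\|f\|_p$.

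*The test function.* For $\nu$ as above and $t>0$, let
$$\varphi=\sum_{j\ge0}(-1)^j\binom{1/2}{j}\,v(\cdot-jt\nu).$$
The coefficients are absolutely summable and each translate lies in $X(D)$, so $\varphi\in X(D)$. Also $\hat\varphi=\sigma\hat v$, where
$$\sigma(\xi)=(1-e^{-it\nu\cdot\xi})^{1/2}.$$
This is the principal square root of a number with nonnegative real part, so $|\sigma|\le\sqrt2\operatorname{Re}\sigma$.

Write $\omega=1+|\xi|^n$. By (3) and Plancherel's theorem,
$$\int|\sigma|\,\omega\,|\hat v|^2\le\sqrt2\int|\sigma|\,|\hat g|\,|\hat v|.$$
The left side is finite, and $|\sigma|\le(t|\xi|)^{1/2}$. So the Cauchy–Schwarz inequality gives
$$\int|\sigma|\,\omega\,|\hat v|^2\le2\int|\sigma|\,\omega^{-1}|\hat g|^2\le Ct^{1/2}\|g\|_{H^{1/4-a}}^2.$$
Divide by $t^{1/2}$ and let $t\to0$. Fatou's lemma yields
$$\int|\nu\cdot\xi|^{1/2}\,\omega\,|\hat v|^2\le C\|f\|_p^2.$$
Summing over the basis gives $\|v\|_{H^{a+1/4}}\le C\|f\|_p$. ∎

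The second lemma is the usual parametrix construction. Recall that $\Phi=-\frac2{\Lambda_1}\log|x|$ satisfies $L\Phi=\delta$, and that away from the origin the convolution kernel of $L$ is $c_n|x|^{-2n}$, with $c_n=0$ for even $n$. Fix a radial $\theta\in C_c^\infty(B_1)$ equal to $1$ near $0$, and set
$$K=\theta\Phi,\qquad \psi=\delta-LK=L\big((1-\theta)\Phi\big).$$
The second expression shows that $\psi$ is smooth. The first shows that $\psi=-c_n|\cdot|^{-2n}*K$ for $|x|>2$. Thus $\psi$ and all its derivatives are $O((1+|x|)^{-2n})$. With $K_R=K(\cdot/R)$ and $\psi_R=R^{-n}\psi(\cdot/R)$, we have $LK_R=\delta-\psi_R$.

**Lemma 2.** *Let $U$ be open and $N_k\in C^\infty(\mathbb R)$. Let each $v_k$ be a bounded continuous function on $\mathbb R^n$ with $Lv_k=N_k(v_k)$ in $U$, in the sense of distributions. Then*
$$v_k(x)=\big(K_R*N_k(v_k)\big)(x)+(\psi_R*v_k)(x)\qquad\text{whenever }\bar B_R(x)\subset U. \tag{4}$$
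*If moreover $|v_k(x)|\le C(1+|x|)^{1/4}$ on $\mathbb R^n$ uniformly in $k$, and $(N_k)$ is bounded in $C^\infty_{\rm loc}(\mathbb R)$, then a subsequence of $(v_k)$ converges in $C^\infty_{\rm loc}(U)$.*

*Proof.* Test the equation with $K_R*\phi$, where $\phi$ is smooth and supported near $x$. Since $L(K_R*\phi)=\phi-\psi_R*\phi$ and both kernels are even, this gives (4).

For fixed $R$, the growth bound shows that $\psi_R*v_k$ is bounded in $C^\infty_{\rm loc}$. Convolution with the compactly supported kernel $K_R$ gains $n$ Sobolev derivatives, because $(1+|\xi|^n)\hat K$ is bounded.

Suppose that $(v_k)$ is bounded in $H^j_{\rm loc}(U)$, as it is for $j=0$. It is also bounded in $L^\infty_{\rm loc}$, so $N_k(v_k)$ is bounded in $H^j_{\rm loc}(U)$ by the standard composition estimate in $H^j\cap L^\infty$. Then (4), with $R$ small, bounds $(v_k)$ in $H^{j+n}_{\rm loc}(U)$. Induction, Sobolev embedding and the Arzelà–Ascoli theorem finish the proof. ∎

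## 3. Proof of the Theorem

Let $f_k=\lambda_ku_ke^{\frac n2u_k^2}$. Constants below do not depend on $k$. Testing the equation with $u_k$ gives
$$\int_\Omega|u_k||f_k|=\int_\Omega u_kf_k=\|u_k\|_X^2. \tag{5}$$
Since $|f_k|\le\bar\lambda e^{n/2}$ where $|u_k|\le1$, it follows that
$$\int_\Omega(1+|u_k|)|f_k|\le C. \tag{6}$$
Pass to a subsequence along which $m_k$ has a limit in $[0,\infty]$.

### The bounded case

Suppose that the limit is finite. Then $(f_k)$ is bounded in $L^\infty$. By Fact G and the closed graph theorem, the solution operator $f\mapsto u$ is bounded from $L^\infty(\Omega)$ to $C^{a-1/4}(\bar\Omega)$. For $n=1$ this already follows from Lemma 1.

Since $a-\frac14>\frac{n-1}2$, a subsequence of $(u_k)$ converges in $C^{\frac{n-1}2}(\bar\Omega)$. We may assume that it also converges weakly in $X(\Omega)$ and, by Lemma 2, in $C^\infty_{\rm loc}(\Omega)$. The $f_k$ then converge uniformly, so the weak equation passes to the limit. This proves (i).

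### The blow-up case

Suppose now that $m_k\to\infty$.

**Step 1. The global Hölder bound.** Drop the index $k$ on $u,f,m,r,\lambda$, and put $s=m-|u|\ge0$. Since $m^2-u^2\ge s^2$, the definition of $r$ gives
$$m|f|\le\lambda m^2e^{\frac n2u^2}=Ar^{-n}e^{-\frac n2(m^2-u^2)}\le Ar^{-n}e^{-\frac n2s^2}. \tag{7}$$
The function $s\mapsto se^{-\frac n2(p-1)s^2}$ is bounded, so (7) implies
$$(m|f|)^p=(|u|+s)\,|f|\,(m|f|)^{p-1}\le Cr^{-n(p-1)}(1+|u|)\,|f|. \tag{8}$$
Integrating and using (6), we get $m\|f\|_p\le Cr^{-1/4}$. By Lemma 1,
$$[\eta_k]_{C^{1/4}(\mathbb R^n)}=mr^{1/4}[u]_{C^{1/4}(\mathbb R^n)}\le Cmr^{1/4}\|f\|_p\le C.$$
This is (1). Since $\eta_k\le\eta_k(0)=0$, we conclude that
$$-C|x|^{1/4}\le\eta_k(x)\le0\qquad\text{for all }x\in\mathbb R^n. \tag{9}$$

**Step 2. Compactness.** Outside $\Omega_k=(\Omega-x_k)/r_k$ we have $\eta_k=-m_k^2$. By (9), $\Omega_k$ therefore contains the ball of radius $(m_k^2/C)^4\to\infty$ about the origin. As $L$ annihilates constants,
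$$L\eta_k=N_k(\eta_k)\ \text{ in }\Omega_k,\qquad N_k(t)=A\Big(1+\frac t{m_k^2}\Big)\exp\Big(nt+\frac{nt^2}{2m_k^2}\Big).$$
Here $N_k(t)\to Ae^{nt}$ in $C^\infty_{\rm loc}(\mathbb R)$. By (9), Lemma 2 and a diagonal argument, a subsequence of $(\eta_k)$ converges in $C^\infty_{\rm loc}(\mathbb R^n)$. Its limit $\eta$ also satisfies (9).

After rescaling, (5) reads
$$\|u_k\|_X^2=\int_{\Omega_k}\Big(1+\frac{\eta_k}{m_k^2}\Big)N_k(\eta_k).$$
The integrand is nonnegative, so Fatou's lemma gives
$$A\int_{\mathbb R^n}e^{n\eta}\le\Lambda. \tag{10}$$

**Step 3. The limit.** Fix $R$ and let $k\to\infty$ in (4), using (9) for dominated convergence. Subtracting the resulting identity at $0$ from the one at $x$ gives
$$\eta(x)=A\int\big(K_R(x-y)-K_R(y)\big)e^{n\eta(y)}\,dy+\int\big(\psi(z-x/R)-\psi(z)\big)\eta(Rz)\,dz.$$
Now let $R\to\infty$. By (9) and the decay of $\nabla\psi$, the second integral is $O(|x|R^{-3/4})$.

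In the first integral, the kernel tends to $\frac2{\Lambda_1}\log\frac{|y|}{|x-y|}$. Since $K$ is radial and $|\nabla K(y)|\le C/|y|$, we also have
$$|K_R(x-y)-K_R(y)|\le C\Big|\log\frac{|y|}{|x-y|}\Big|$$
uniformly in $R$. The right side is integrable against $e^{n\eta}\in L^1\cap L^\infty$. As $2A/\Lambda_1=\kappa$, dominated convergence shows that $\eta$ solves (2).

By Fact X, $\eta=-\log(1+|x|^2)$. Finally, (10) gives
$$\Lambda\ge(n-1)!\int_{\mathbb R^n}\Big(\frac2{1+|x|^2}\Big)^ndx=(n-1)!\,|S^n|=\Lambda_1.$$
This proves (ii). ∎

## Appendix. Proof of Fact X

We use a Pohozaev identity and the method of moving spheres, following the ideas of [LZ, L, X]. Put $\rho=\kappa e^{n\eta}\in L^1\cap L^\infty$ and $M=\int\rho$.

**The mass.** For every smooth compactly supported vector field $Z$,
$$\int\rho\operatorname{div}Z=n\int\eta\operatorname{div}(\rho Z)=\frac n2\iint\frac{(Z(x)-Z(y))\cdot(x-y)}{|x-y|^2}\rho(x)\rho(y)\,dx\,dy.$$
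The first equality uses $\nabla\rho=n\rho\nabla\eta$. For the second, insert (2) with the kernel regularized as $\frac12\log\frac{|y|^2+\varepsilon}{|x-y|^2+\varepsilon}$, integrate by parts in $x$, symmetrize, and let $\varepsilon\to0$.

The fields $Z=\theta(x/R)\,x$ are uniformly Lipschitz. Letting $R\to\infty$ gives $nM=\frac n2M^2$, so $M=2$.

**Behaviour at infinity.** Choose $R$ with $\int_{|y|>R}\rho\le\frac14$, and split the integral (2) at $|y|=R$. For large $|x|$, the inner part is at most $-\frac74\log|x|+C$. The outer part is at most $\frac14\log|x|+C$, because
$$\frac{|y|}{|x-y|}\le(1+|x|)\max\big(1,|x-y|^{-1}\big).$$
Hence $\rho(x)\le C(1+|x|)^{-3n/2}$. In particular $b=\int\rho(y)\log|y|\,dy$ is finite, and
$$\eta(x)+2\log|x|=b-\int\log\frac{|x-y|}{|x|}\,\rho(y)\,dy\longrightarrow b\qquad\text{as }|x|\to\infty. \tag{11}$$
Indeed, the region $|x-y|\le|x|/2$ contributes $O(|x|^{-n/2})$, and dominated convergence applies to the rest.

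**Moving spheres.** Fix $x$. For $t>0$ and $z\in\bar B_1$, let
$$v_t(z)=\eta(x+tz),\qquad v_t^*(z)=\eta\big(x+tz/|z|^2\big)-2\log|z|,\qquad w_t=v_t^*-v_t.$$
By (11), $w_t(z)$ extends continuously in $(t,z)$ to $z=0$, with $w_t(0)=b-2\log t-\eta(x)$.

Split the integral (2) along $\partial B_t(x)$ and invert the outer part. Using $M=2$, we obtain
$$w_t(z)=\kappa t^n\int_{B_1}G(z,y)\big(e^{nv_t^*(y)}-e^{nv_t(y)}\big)\,dy, \tag{12}$$
where
$$G(z,y)=\frac12\log\Big(1+\frac{(1-|z|^2)(1-|y|^2)}{|z-y|^2}\Big).$$
For $z,y\in B_1$ we have $0<G(z,y)\le\log\frac2{|z-y|}$.

On $E_t=\{w_t<0\}$ we have $v_t^*<v_t\le0$, so $e^{nv_t}-e^{nv_t^*}\le nw_t^-$ there, where $w_t^-=\max(-w_t,0)$. Hence (12) and the Cauchy–Schwarz inequality give
$$\sup w_t^-\le Ct^n|E_t|^{1/2}\sup w_t^-. \tag{13}$$
Thus $w_t\ge0$ for small $t$. Since $w_t(0)<0$ for large $t$, there is a largest $t$ with $w_t\ge0$.

For this $t$ we have $w_t\equiv0$. Otherwise (12) gives $w_t>0$ in $B_1$, so $|E_\tau|\to0$ as $\tau\to t$. Then (13) gives $w_\tau\ge0$ for some $\tau>t$, a contradiction.

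**Conclusion.** Put $P=e^{-\eta}$ and $\beta=e^{-b}$. From $w_t(0)=0$ we get $P(x)=\beta t^2$. From $w_t\equiv0$ and Taylor's formula we get, as $|y|\to\infty$,
$$P(y)=\frac{|y-x|^2}{t^2}\,P\Big(x+t^2\frac{y-x}{|y-x|^2}\Big)=\beta|y|^2+\big(\nabla P(x)-2\beta x\big)\cdot y+O(1).$$
So $\nabla P(x)-2\beta x$ does not depend on $x$. It vanishes at $x=0$, where $P$ attains its minimum value $1$. Therefore $P=1+\beta|x|^2$. Then $M=2\beta^{-n/2}$, and $M=2$ forces $\beta=1$. ∎
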